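\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{url,hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\tr{{\mathrm{tr}}}
\newcommand\diag{{\mathrm{diag}}}
\newcommand\Mult{{\mathrm{Mult}}}
\newcommand\AGL{{\mathrm{AGL}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Regular affine groups]{Regular affine groups and skew Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B10, 20D15, 05B20, 16T25}

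\begin{abstract}
Johnsen~(1966), Camion and Mann~(1972) and Chen, Xiang and Sehgal~(1994) bounded the exponent of an abelian group containing a skew Hadamard difference set, and such a group is conjectured to be elementary abelian. We show that the non-abelian situation is the opposite one. For every prime $p\equiv 3\pmod 4$ and every finite $p$-group $P$, there is a skew Hadamard difference set in a $p$-group of the form $K\rtimes P$. It follows that a nontrivial nilpotent group is a retract of a group with a skew Hadamard difference set if and only if it is a $p$-group with $p\equiv 3\pmod 4$. The main step is a theorem valid for all primes: every finite $p$-group is a retract of a regular subgroup of some affine group $\AGL_n(p)$. The conjecture for abelian groups remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a finite group of order $v>1$. A subset $D$ of $G$ is a {\it skew Hadamard difference set} if $G$ is the disjoint union of $\{1\}$, $D$ and $D^{-1}$, and every nonidentity element of $G$ can be written as $d_1d_2^{-1}$ with $d_1,d_2\in D$ in exactly $(v-3)/4$ ways. The classical example is the {\it Paley difference set}, formed by the nonzero squares of $\F_q$ with $q\equiv 3\pmod 4$.

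Two problems have guided the study of these sets. The first one is to find examples other than Paley's. Ding and Yuan~\cite{DY} gave the first such examples in abelian groups, and many more are now known. In particular, Feng and Xiang~\cite{FX}, Chen and Feng~\cite{CF2} and Momihara~\cite{Mo2} constructed large families from pure Gauss sums. All of these lie in additive groups of finite fields.

The second problem is to decide which groups can occur. For abelian groups there are strong restrictions.
\begin{theorem}\label{thm:known}{\em (\cite{Jo,CM,CXS})}
Let $G$ be an abelian group containing a skew Hadamard difference set. Then $|G|=p^m$, where $p\equiv 3\pmod 4$ is a prime and $m$ is odd. If $G$ has exponent $p^s$ with $s\ge 2$, then $s\le (m+1)/4$.
\end{theorem}
It is conjectured that $s=1$ always holds; see \cite[Problem~14]{EKLO}. Momihara~\cite{Mo1} proved that one counterexample would give infinitely many.

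Much less is known about non-abelian groups. Feng~\cite{Fe} found skew Hadamard difference sets in non-abelian groups of order $p^3$, and Muzychuk~\cite{Mu} found them in the unitriangular groups $UT_3(q)$ of characteristic $p>3$. Further special families are given in \cite{CP,CF1}, and nonexistence results for certain non-abelian groups are given in \cite{Ga}. This leaves open whether some form of the conjecture holds for all groups. One could hope for a bound on the derived length, for a list of forbidden subgroups, or at least for a bound on the exponent of $G/G'$, which is the part of $G$ seen by linear characters.

In this paper, we show that there is no restriction of any of these kinds. Recall that a subgroup $P$ of $G$ is a {\it retract} of $G$ if there is a homomorphism $G\to P$ which is the identity on $P$, or equivalently, if $G=K\rtimes P$ for a normal subgroup $K$.
\begin{theorem}\label{thm:main}
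Let $P$ be a nontrivial finite nilpotent group. Then the following are equivalent.
\begin{itemize}
\item[(1)] $P$ is a retract of a finite group containing a skew Hadamard difference set.
\item[(2)] $P$ is a quotient of a finite group containing a skew Hadamard difference set.
\item[(3)] $P$ is a $p$-group for some prime $p\equiv 3\pmod 4$.
\end{itemize}
If {\em (3)} holds, the group in {\em (1)} can be chosen to be a $p$-group.
\end{theorem}
The substance of the theorem is the implication from (3) to (1). Our groups arise as regular subgroups of affine groups, and the proof rests on the following result, which does not mention difference sets.
\begin{theorem}\label{thm:affine}
For every prime $p$, every finite $p$-group is a retract of a regular subgroup of $\AGL_n(p)$ for some $n$.
\end{theorem}
The multiplicative groups of finite braces~\cite{Ru}, also called involutive Yang--Baxter groups, are the groups having a regular affine action on a finite abelian group. Ced\'o, Jespers and del R\'io~\cite{CJR} proved that every finite solvable group is a subgroup of such a group, while Bachiller~\cite{Ba} found a finite $p$-group which is not itself such a group. To our knowledge, Theorem~\ref{thm:affine} is new. It shows in particular that this class of groups is not closed under taking retracts.

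The proof has three steps. First, we use the product construction of Goldberg~\cite{Go} and Turyn~\cite{Tu} to obtain skew Hadamard difference sets with very large groups of multipliers. Related recursions for difference sets appear in \cite{Mo1}. From this we embed $P$ in a regular affine group preserving such a set. Passing from one regular group of automorphisms to another is a known device; see \cite{Mu,DPSS}. Second, we build a tower of regular affine groups above this group, each of which contains $P$ and preserves a skew Hadamard difference set. Third, we prove that $P$ is a retract of all sufficiently high members of the tower. For this, we measure the failure of a map to be a homomorphism by the degree of a polynomial, and we show that climbing the tower lowers this degree. The last two steps are the new part of the paper. They were suggested by the theorem that free pre-Lie algebras are free as Lie algebras~\cite{Ch}, although that theorem is not used.

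We do not settle the conjecture for abelian groups. In Section~\ref{sec:conc}, we explain what the present method would need in order to reach that case.

\section{Preliminaries}
\subsection{Skew Hadamard difference sets}
Abelian groups are written additively. The {\it sign function} of a skew Hadamard difference set $D$ in $G$ takes the value $1$ on $D$, the value $-1$ on $D^{-1}$ and the value $0$ at the identity. For a function $w$ on $G$ and a linear character $\chi$, put $\widehat{w}(\chi)=\sum_{x\in G}w(x)\chi(x)$. The following criterion is standard (cf.~\cite{FX,Mo2}).
\begin{lemma}\label{lem:char}
Let $M$ be an abelian group of order $v>1$, and let $w\colon M\to\{0,\pm 1\}$ satisfy $w(-x)=-w(x)$ and vanish only at $0$. Then $w$ is the sign function of a skew Hadamard difference set if and only if $\widehat{w}(\chi)=\pm\sqrt{-v}$ for every nontrivial character $\chi$ of $M$.
\end{lemma}
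For a skew Hadamard difference set $D$ in an abelian group $M$, we denote by $\Mult(D)$ the group of automorphisms of $M$ which map $D$ onto itself.

The next lemma is the classical argument for abelian groups, which uses only linear characters.
\begin{lemma}\label{lem:nec}
Let $G$ be a group of order $v$ containing a skew Hadamard difference set, and let $r$ be a prime divisor of $|G/G'|$. Then $r\equiv 3\pmod 4$ and $v/r$ is a square. In particular, $r$ is determined by $v$.
\end{lemma}
\proof
Let $D$ be the difference set and $\chi$ a linear character of order $r$. Then $\chi(D)+\overline{\chi(D)}=-1$ and $|\chi(D)|^2=(v+1)/4$, so that $\chi(D)=(-1\pm\sqrt{-v})/2$. Hence $\sqrt{-v}$ lies in the field of $r$th roots of unity. Since $v$ is odd, so is $r$, and the only quadratic subfield of this field is $\Q(\sqrt{(-1)^{(r-1)/2}r})$. The assertion follows.
\qed

\subsection{Regular affine actions}
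Let $p$ be a prime, $\Gamma$ a finite group and $M$ a finite $\F_p\Gamma$-module. An {\it affine action} of $\Gamma$ on $M$ is an action of the form
\[
\gamma\ast m=\gamma m+\beta(\gamma),\qquad \gamma\in\Gamma,\ m\in M,
\]
where $\beta(\gamma\gamma')=\beta(\gamma)+\gamma\beta(\gamma')$. We call $m\mapsto\gamma m$ the {\it linear part} of $\gamma$. The action is {\it regular} if $\beta\colon\Gamma\to M$ is bijective. In this case, $\Gamma$ is a $p$-group and no nonidentity element has a fixed point. We say that a regular affine action is {\it skew} if $M$ contains a skew Hadamard difference set $D$ such that all linear parts belong to $\Mult(D)$.

\begin{lemma}\label{lem:transfer}{\em (cf.~\cite{Mu,DPSS})}
If $\Gamma$ has a skew regular affine action, then $\Gamma$ contains a skew Hadamard difference set.
\end{lemma}
\proof
With the notation above, put $D_\Gamma=\beta^{-1}(D)$. Since $\beta(\gamma^{-1}\gamma')=\gamma^{-1}(\beta(\gamma')-\beta(\gamma))$, we have
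\begin{equation}\label{eq:transfer}
\gamma^{-1}\gamma'\in D_\Gamma\iff \beta(\gamma')-\beta(\gamma)\in D.
\end{equation}
Taking $\gamma'=1$, we see that $\Gamma$ is the disjoint union of $\{1\}$, $D_\Gamma$ and $D_\Gamma^{-1}$. For $\gamma\ne 1$, the expressions $\gamma=d_1d_2^{-1}$ with $d_1,d_2\in D_\Gamma$ correspond to the elements $d_1\in D_\Gamma$ with $\gamma^{-1}d_1\in D_\Gamma$. By \eqref{eq:transfer}, their number is $|D\cap(D+\beta(\gamma))|=(|M|-3)/4$.
\qed
\vspace{0.3cm}

Regular affine actions can be lifted along surjections of modules. This operation is well known in the theory of braces (cf.~\cite{CJR,BG}).
\begin{lemma}\label{lem:pullback}
Suppose that $\Gamma$ has a regular affine action on $M$, and let $s\colon V\to M$ be a surjective homomorphism of finite $\F_p\Gamma$-modules. Then
\[
\widetilde{\Gamma}=\{(u,\gamma)\in V\rtimes\Gamma\mid s(u)=\beta(\gamma)\}
\]
is a subgroup of $V\rtimes\Gamma$, and $(u,\gamma)\ast m=\gamma m+u$ is a regular affine action of $\widetilde\Gamma$ on $V$. The projection $\widetilde\Gamma\to\Gamma$ is surjective with kernel $\ker s$, and
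\[
s((u,\gamma)\ast m)=\gamma\ast s(m).
\]
\end{lemma}
\proof
We have $s(u+\gamma u')=\beta(\gamma)+\gamma\beta(\gamma')=\beta(\gamma\gamma')$ for $(u,\gamma),(u',\gamma')\in\widetilde\Gamma$, so $\widetilde\Gamma$ is a subgroup. Since $\beta$ is bijective, every $u\in V$ is the first component of exactly one element of $\widetilde\Gamma$. Hence the action is regular. The remaining assertions are immediate.
\qed

\subsection{Polynomial functions}\label{subsec:poly}
Let $M$ be a finite vector space over $\F_p$. After a choice of coordinates, the monomials in which every exponent is at most $p-1$ form a basis of the space of functions $M\to\F_p$. We call them {\it reduced} monomials. Let $C^d(M)$ be the span of those of degree at most $d$. This space is also spanned by the products of at most $d$ affine functions. Hence it does not depend on the coordinates, and composition with an affine map does not increase the degree. For $d\ge 1$, put
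\[
T^d(M)=C^d(M)/C^{d-1}(M).
\]
If $\Gamma$ acts affinely on $M$, it acts on functions by $(\gamma\phi)(m)=\phi(\gamma^{-1}\ast m)$. The induced action on $T^d(M)$ depends only on the linear parts.

Now let $X$ be a finite set, and use the same coordinates in every factor of $M^X$. For $\Sigma\subseteq X$, let $T_\Sigma\subseteq T^d(M^X)$ be spanned by the reduced monomials of degree $d$ whose variables come from exactly the factors indexed by $\Sigma$. Then
\begin{equation}\label{eq:decomp}
T^d(M^X)=\bigoplus_{1\le|\Sigma|\le d}T_\Sigma .
\end{equation}
Suppose that $\Gamma$ acts on $X$ and acts linearly on $M$. We always let it act on $M^X$ by
\begin{equation}\label{eq:induced}
(\gamma m)_{\gamma x}=\gamma m_x,\qquad x\in X.
\end{equation}
A reduced monomial in $T_\Sigma$ is a product $\prod_{x\in\Sigma}\mu_x$, where $\mu_x$ is a monomial of positive degree on the factor $x$. The element $\gamma$ takes $\mu_x$ to a function of the same degree on the factor $\gamma x$. Therefore $\gamma T_\Sigma=T_{\gamma\Sigma}$. If $e_\Sigma$ denotes the projection onto $T_\Sigma$ in \eqref{eq:decomp}, this means that
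\begin{equation}\label{eq:proj}
\gamma e_\Sigma=e_{\gamma\Sigma}\gamma .
\end{equation}

\section{Skew Hadamard difference sets with many multipliers}\label{sec:mult}
The following construction is due to Goldberg~\cite{Go} for $n=3$ and to Turyn~\cite{Tu} in general, in the language of conference matrices. We give a proof in which its symmetry is visible.
\begin{proposition}\label{prop:cycle}
Let $n$ be odd. For $1\le i\le n$, let $D_i$ be a skew Hadamard difference set in an abelian group $M_i$, where all $M_i$ have the same order $v$. Then $M_1\times\cdots\times M_n$ contains a skew Hadamard difference set $D$ with the following properties.
\begin{itemize}
\item[(1)] $\Mult(D)$ contains $\Mult(D_1)\times\cdots\times\Mult(D_n)$.
\item[(2)] If all pairs $(M_i,D_i)$ are equal, $\Mult(D)$ contains the cyclic shift of the factors.
\end{itemize}
\end{proposition}
\proof
Let $w_i$ be the sign function of $D_i$, and let $\delta$ denote the characteristic function of the identity element of any group. Define
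\[
A_i(x)=\begin{pmatrix} w_i(x)&\delta(x)\\ 1&0\end{pmatrix},\qquad
w(x_1,\ldots,x_n)=\tr\big(A_1(x_1)\cdots A_n(x_n)\big).
\]
The function $w$ is invariant under the maps in (1) and (2). It remains to check the conditions of Lemma~\ref{lem:char}.

Call a $2\times 2$ matrix {\it simple} if each row has exactly one nonzero entry and this entry is $\pm 1$. Call it {\it constant} if, in addition, the two nonzero entries lie in the same column. A product of simple matrices is simple, and it is constant as soon as one factor is constant. A constant matrix has trace $\pm 1$.

Every $A_i(x)$ is simple, and it is constant for $x\ne 0$. Hence $w$ takes the values $\pm 1$ outside the origin. With $S=\diag(1,-1)$, we have $A_i(-x)=-SA_i(x)S$. As $n$ is odd, it follows that $w(-x)=-w(x)$, and in particular $w(0)=0$.

Put $\theta=\sqrt{-v}$ and $R=\diag(1,\theta)$. For a character $\chi$ of $M_i$, we have
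\[
R^{-1}\Big(\sum_{x\in M_i}\chi(x)A_i(x)\Big)R
=R^{-1}\begin{pmatrix}\widehat{w_i}(\chi)&1\\ v\delta(\chi)&0\end{pmatrix}R
=\theta\begin{pmatrix}\widehat{w_i}(\chi)/\theta&1\\ -\delta(\chi)&0\end{pmatrix}.
\]
Denote the last matrix by $B_i(\chi)$. Here $\widehat{w_i}(\chi)/\theta$ is $0$ if $\chi$ is trivial and $\pm 1$ otherwise. Thus the transpose of $B_i(\chi)$ is simple, and it is constant if $\chi$ is nontrivial. For a nontrivial character $(\chi_1,\ldots,\chi_n)$ of the product, we obtain
\[
\widehat{w}(\chi_1,\ldots,\chi_n)=\theta^n\,\tr\big(B_1(\chi_1)\cdots B_n(\chi_n)\big)=\pm\sqrt{-v^n}.
\]
This completes the proof.
\qed
\vspace{0.3cm}

In the rest of this section, $p\equiv 3\pmod 4$ is a prime. Let $W_0=1$ and $W_{n+1}=W_n\wr C_p$, where $C_p$ is cyclic of order $p$. Recall that $W_n$ is a Sylow $p$-subgroup of the symmetric group of degree $p^n$.

\begin{corollary}\label{cor:induce}
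Let $\Gamma$ be a finite $p$-group and $M$ an $\F_p\Gamma$-module containing a $\Gamma$-invariant skew Hadamard difference set. If $\Gamma$ acts on a set $X$ whose size is a power of $p$, then $M^X$ contains a skew Hadamard difference set invariant under the action \eqref{eq:induced}.
\end{corollary}
\proof
Let $D$ be the given difference set and $|X|=p^n$. Applying Proposition~\ref{prop:cycle} to $p$ equal factors $n$ times in succession, we obtain a skew Hadamard difference set in $M^{p^n}$ which is invariant under $\Mult(D)\wr W_n$. By Sylow's theorem, the elements of $X$ can be numbered so that $\Gamma$ permutes them through $W_n$. Then the maps \eqref{eq:induced} belong to $\Mult(D)\wr W_n$.
\qed

\begin{proposition}\label{prop:embed}
Every finite $p$-group is a subgroup of a group having a skew regular affine action.
\end{proposition}
\proof
Every finite $p$-group embeds in some $W_n$, and the group $W_1=C_p$ acts on $\F_p$ by translations, preserving the Paley difference set by its linear parts. So it suffices to prove the following: if $\Gamma$ has a skew regular affine action on $M$, then $\Gamma\wr C_p$ embeds in a group with a skew regular affine action.

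Let $D$ be an invariant skew Hadamard difference set in $M$. By Proposition~\ref{prop:cycle}, $M^p$ contains one which is invariant under $\Mult(D)^p$ and the cyclic shift $\tau$. Let $F$ be the field of order $|M|^p\equiv 3\pmod 4$. Combine the difference set in $M^p$ with two copies of the Paley difference set in $F$, again by Proposition~\ref{prop:cycle}. This gives a skew Hadamard difference set $\widetilde D$ in $\widetilde M=M^p\times F\times F$.

Let $\Gamma^p$ act affinely on $M^p$ factor by factor, and fix a surjective additive map $\lambda\colon F\to\Z/p\Z$. Consider the affine maps
\[
(m,a,b)\mapsto\big(\gamma\ast\tau^{\lambda(a_0)}m,\ a+a_0,\ b+b_0\big),\qquad \gamma\in\Gamma^p,\ a_0,b_0\in F.
\]
They form a group isomorphic to $(\Gamma\wr C_p)\times\ker\lambda\times F$. This group is transitive on $\widetilde M$ and has order $|\widetilde M|$, so it is regular. Its linear parts preserve $\widetilde D$.
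\qed
\vspace{0.3cm}

The tools collected so far already give a small group whose abelianization is not elementary abelian.
\begin{example}\label{exam:39}
Let $M$ be the ideal generated by $t$ in $\F_3[t]/(t^4)$, and let $\Gamma=1+M\cong C_9\times C_3$. Then $\gamma\ast m=\gamma m+\gamma-1$ is a regular affine action. The element $1+t^3$ has trivial linear part, and $X=\Gamma/\langle 1+t^3\rangle$ has nine elements. The map sending $\gamma$ to $\gamma t$ extends to a surjective homomorphism of $\F_3\Gamma$-modules $\F_3^X\to M$. By Corollary~\ref{cor:induce}, $\F_3^X$ contains a $\Gamma$-invariant skew Hadamard difference set. Lemmas~\ref{lem:pullback} and \ref{lem:transfer} now give a skew Hadamard difference set in a metabelian group of order $3^9$ having $C_9\times C_3$ as a quotient.
\end{example}

The argument of the example starts from a group which already has a regular affine action, and it gives a quotient but no splitting. The next section removes both limitations.

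\section{A tower of regular affine groups}\label{sec:tower}
Throughout this section, $p$ is an arbitrary prime, $\Gamma_0$ is a group with a regular affine action on a vector space $M_0$ over $\F_p$, and $P$ is a subgroup of $\Gamma_0$.

\subsection{Construction of the tower}\label{subsec:constr}
Suppose that we have a group $\Gamma_n$ containing $P$, with a regular affine action $\gamma\ast m=\gamma m+\beta_n(\gamma)$ on $M_n$. Put
\[
X_n=\Gamma_n/P,\qquad M_{n+1}=M_n^{X_n},
\]
and denote the coset $P\in X_n$ by $o$. The group $\Gamma_n$ acts linearly on $M_{n+1}$ by \eqref{eq:induced}, and the sum of the coordinates is a surjective module homomorphism $s\colon M_{n+1}\to M_n$. Let $\Gamma_{n+1}$ be the group given by Lemma~\ref{lem:pullback}, with its regular affine action on $M_{n+1}$.

Let $\iota\colon M_n\to M_{n+1}$ be the inclusion of the factor indexed by $o$. It commutes with the linear action of $P$, and $s\iota$ is the identity. Hence
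\begin{equation}\label{eq:liftP}
g\mapsto\big(\iota\beta_n(g),\,g\big)
\end{equation}
is an injective homomorphism $P\to\Gamma_{n+1}$. We use it to regard $P$ as a subgroup of $\Gamma_{n+1}$.

We thus obtain surjections $\Gamma_{n+1}\to\Gamma_n$, $M_{n+1}\to M_n$ and $X_{n+1}\to X_n$ for all $n\ge 0$. They are compatible with the actions, and the first one is the identity on $P$. For $n'\ge n$, we let $\Gamma_{n'}$ act on $X_n$ through $\Gamma_n$, and we regard functions on $M_n$ as functions on $M_{n'}$. The stabilizer of a point of $X_{n'}$ is a conjugate of $P$. Therefore:
\begin{itemize}
\item[($\star$)] A nonidentity element of $\Gamma_{n'}$ which fixes a point of $X_{n'}$ has a nonidentity image in every $\Gamma_n$ with $n\le n'$.
\end{itemize}

\subsection{Small subgroups}
The tower is designed so that, high up, the only small subgroups visible from below are those coming from conjugates of $P$. We first look at elements of order $p$.

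\begin{lemma}\label{lem:orderp}
Let $c\in\Gamma_{n+1}$ have order $p$, and suppose that its image $\bar c\in\Gamma_n$ is not the identity. Then the following hold.
\begin{itemize}
\item[(1)] $c$ fixes a point of $X_n$.
\item[(2)] All points of $X_{n+1}$ fixed by $c$ have the same image in $X_n$.
\end{itemize}
\end{lemma}
\proof
Every $\gamma\in\Gamma_{n+1}$ acts on $M_{n+1}=M_n^{X_n}$ by a formula
\[
(\gamma\ast m)_{\gamma x}=\gamma_{[x]}(m_x),\qquad x\in X_n,
\]
where each $\gamma_{[x]}$ is an affine bijection of $M_n$. Let $N(c)$ be the set of all $x\in X_n$ such that $cx=x$ and $c_{[x]}$ has no fixed point in $M_n$.

Let $O$ be an orbit of $\langle c\rangle$ of length $p$ on $X_n$. Then $c$ has a fixed point in the factor $M_n^O$: choose one coordinate arbitrarily and define the others by applying $c$ repeatedly, which is consistent because $c^p=1$. On the other hand, $c$ has no fixed point in $M_{n+1}$. Hence $N(c)\ne\emptyset$, and this proves (1).

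If $cx=x$, then $(\gamma c\gamma^{-1})_{[\gamma x]}=\gamma_{[x]}c_{[x]}\gamma_{[x]}^{-1}$. It follows that $N(\gamma c\gamma^{-1})=\gamma N(c)$. If $g\in P$ has order $p$, then by \eqref{eq:liftP} the map $g_{[x]}$ is linear for all $x\ne o$. Thus $N(g)\subseteq\{o\}$, and so $N(g)=\{o\}$. Now suppose that $c$ fixes $\gamma P\in X_{n+1}$. Then $c=\gamma g\gamma^{-1}$ for some $g\in P$ of order $p$, and $N(c)=\{\gamma o\}$. So the image of $\gamma P$ in $X_n$ is determined by $c$. This proves (2).
\qed

\begin{lemma}\label{lem:small}
Let $n,a\ge 0$ and $n'=n+3a+3$. For every subgroup $S$ of $\Gamma_{n'}$ with $|S|\le p^a$, there is a point $y\in X_n$ such that
\begin{itemize}
\item[(1)] $S$ fixes $y$;
\item[(2)] every point of $X_{n'}$ fixed by some nonidentity element of $S$ has image $y$ in $X_n$.
\end{itemize}
\end{lemma}
\proof
Let $S_j$ be the image of $S$ in $\Gamma_j$. The chain $|S_n|\le|S_{n+1}|\le\cdots\le|S_{n'}|$ has $3(a+1)$ steps, of which at most $a$ are strict. Hence there is $j$ with $n\le j\le n'-3$ such that $S_{j+3}\to S_j$ is an isomorphism. We identify $S_j,\ldots,S_{j+3}$ with a single group $\overline S$.

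If $\overline S$ is trivial, then $S$ acts trivially on $X_n$, and by ($\star$) no nonidentity element of $S$ fixes a point of $X_{n'}$. So any $y$ will do.

Suppose that $\overline S$ is nontrivial, and let $z$ be a central element of $\overline S$ of order $p$. By Lemma~\ref{lem:orderp}, $z$ has fixed points in $X_{j+2}$, and they all have the same image $y'\in X_{j+1}$. Since $\overline S$ permutes these fixed points, it fixes $y'$. Let $y$ be the image of $y'$ in $X_n$. Then (1) holds.

Let $x\in X_{n'}$ be fixed by a nonidentity element of $S$, and let $x'$ be its image in $X_{j+1}$. By ($\star$), $x'$ is fixed by a nonidentity element of $\overline S$, and hence by an element $c\in\overline S$ of order $p$. As $c$ also fixes $y'$, Lemma~\ref{lem:orderp}~(2) shows that $x'$ and $y'$ have the same image in $X_j$. This proves (2).
\qed

\subsection{Lowering the degree}
The following proposition says that certain cocycles become coboundaries higher in the tower. Its essential point is that the function $t$ is invariant under $P$ exactly, and not merely modulo terms of lower degree.

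\begin{proposition}\label{prop:cobound}
Let $d\ge 1$, and let $\alpha\colon\Gamma_n\to T^d(M_n)$ satisfy
\[
\alpha(\gamma\gamma')=\alpha(\gamma)+\gamma\alpha(\gamma')\quad(\gamma,\gamma'\in\Gamma_n),\qquad \alpha(g)=0\quad(g\in P).
\]
Then there are $n''\ge n$ and a $P$-invariant function $t\in C^d(M_{n''})$ with the following property: for every $\gamma\in\Gamma_{n''}$ with image $\bar\gamma\in\Gamma_n$, the class of $t-\gamma t$ in $T^d(M_{n''})$ is the image of $\alpha(\bar\gamma)$.
\end{proposition}
\proof
Choose $a$ with $p^a\ge d|P|$, and put $n'=n+3a+3$ and $n''=n'+1$. Then $M_{n''}=M_{n'}^{X_{n'}}$, and $\Gamma_{n''}$ acts on $T^d(M_{n''})$ through $\Gamma_{n'}$. We regard $\alpha$ as a map $\Gamma_{n'}\to T^d(M_{n''})$.

Since $\alpha(\gamma g)=\alpha(\gamma)$ for $g\in P$, we may define $\alpha(y)$ for $y\in X_n$ by $\alpha(\gamma o)=\alpha(\gamma)$. Then
\begin{equation}\label{eq:alpha}
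\alpha(o)=0,\qquad \alpha(\gamma y)=\alpha(\gamma)+\gamma\alpha(y)\quad(\gamma\in\Gamma_{n'},\ y\in X_n).
\end{equation}

Below, $\Sigma$ runs over the subsets of $X_{n'}$ with $1\le|\Sigma|\le d$. Let $S_\Sigma$ be the setwise stabilizer of $\Sigma$ in $\Gamma_{n'}$. Its point stabilizers have order at most $|P|$, so $|S_\Sigma|\le d|P|\le p^a$. For one $\Sigma$ in each $\Gamma_{n'}$-orbit, let $y(\Sigma)\in X_n$ be a point given by Lemma~\ref{lem:small} for $S_\Sigma$. Extend the definition by
\[
y(\gamma\Sigma)=\gamma y(\Sigma),\qquad\gamma\in\Gamma_{n'}.
\]
This is well defined by Lemma~\ref{lem:small}~(1). By conjugation, Lemma~\ref{lem:small}~(2) holds for $S_\Sigma$ and $y(\Sigma)$ for every $\Sigma$.

With the projections $e_\Sigma$ of Section~\ref{subsec:poly}, put
\[
u_\Sigma=e_\Sigma\,\alpha(y(\Sigma)),\qquad u=\sum_\Sigma u_\Sigma\in T^d(M_{n''}).
\]
By \eqref{eq:proj} and \eqref{eq:alpha},
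\begin{equation}\label{eq:usigma}
\gamma u_\Sigma=u_{\gamma\Sigma}-e_{\gamma\Sigma}\,\alpha(\gamma).
\end{equation}
Summing over $\Sigma$ and using \eqref{eq:decomp}, we obtain $u-\gamma u=\alpha(\gamma)$ for all $\gamma$.

It remains to represent $u$ by a $P$-invariant function. Suppose that a nonidentity element of $P$ stabilizes $\Sigma$. This element belongs to $S_\Sigma$ and fixes $o\in X_{n'}$. Hence $y(\Sigma)=o$, and so $u_\Sigma=0$. The other sets $\Sigma$ form orbits of length $|P|$ under $P$. By \eqref{eq:usigma}, we have $gu_\Sigma=u_{g\Sigma}$ for $g\in P$. Therefore
\[
u=\sum_{g\in P}gu_0,
\]
where $u_0$ is the sum of the $u_\Sigma$ over representatives of these orbits. Let $t_0\in C^d(M_{n''})$ be any function in the class $u_0$. Then $t=\sum_{g\in P}gt_0$ is $P$-invariant and has class $u$.
\qed
\vspace{0.3cm}

We can now prove the main result of this section.
\begin{theorem}\label{thm:tower}
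For all sufficiently large $n$, the subgroup $P$ is a retract of $\Gamma_n$.
\end{theorem}
\proof
We say that a quotient $Q$ of $P$ is {\it reached} if, for some $n$, the natural map $P\to Q$ extends to a homomorphism $\Gamma_n\to Q$. It then extends to all later groups of the tower as well. The trivial quotient is reached, and $P$ has a central series with factors of order $p$. So it suffices to prove the following: if $Z=\langle z\rangle$ is a central subgroup of $Q$ of order $p$ and $Q/Z$ is reached, then $Q$ is reached.

Let $\rho\colon\Gamma_n\to Q/Z$ extend the natural map, and write $\bar g$ for the image in $Q$ of $g\in P$. A {\it lift} at level $n$ is a map $\sigma\colon M_n\to Q$ such that
\begin{itemize}
\item[(a)] $\sigma(0)=1$;
\item[(b)] $\sigma(\gamma\ast 0)Z=\rho(\gamma)$ for all $\gamma\in\Gamma_n$;
\item[(c)] $\sigma(g\ast m)=\bar g\,\sigma(m)$ for all $g\in P$ and $m\in M_n$.
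\end{itemize}
Lifts exist. Indeed, $P$ acts freely on $M_n$, so we may define $\sigma$ on representatives of the $P$-orbits, including $0$, in accordance with (a) and (b), and then extend it by (c).

Write $\sigma_\gamma=\sigma(\gamma\ast 0)$. By (b), for each $\gamma\in\Gamma_n$ there is a function $\phi_\gamma\colon M_n\to\F_p$ with
\begin{equation}\label{eq:phi}
\sigma_\gamma\,\sigma(\gamma^{-1}\ast m)=z^{\phi_\gamma(m)}\sigma(m),\qquad m\in M_n.
\end{equation}
By (a) and (c), we have $\phi_g=0$ for $g\in P$. Since $\sigma_{\gamma\gamma'}$ and $\sigma_\gamma\sigma_{\gamma'}$ differ by a power of the central element $z$, two applications of \eqref{eq:phi} give
\begin{equation}\label{eq:phicocycle}
\phi_{\gamma\gamma'}=\phi_\gamma+\gamma\phi_{\gamma'}+\text{constant}.
\end{equation}
Define the {\it degree} of $\sigma$ as the least $d\ge 0$ such that all $\phi_\gamma$ lie in $C^d(M_n)$.

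Suppose that $\sigma$ has degree $d\ge 1$, and let $\alpha(\gamma)$ be the class of $\phi_\gamma$ in $T^d(M_n)$. By \eqref{eq:phicocycle}, Proposition~\ref{prop:cobound} applies to $\alpha$ and provides $n''$ and $t$. Subtracting a constant, we may assume that $t(0)=0$. Composing $\sigma$ with $M_{n''}\to M_n$, we regard it as a lift at level $n''$ with the same functions $\phi_\gamma$. As $t$ is $P$-invariant,
\[
\sigma'(m)=z^{t(m)}\sigma(m)
\]
is again a lift at level $n''$. Its associated functions are
\[
\phi'_\gamma=\phi_\gamma-(t-\gamma t)+t(\gamma\ast 0),
\]
and they lie in $C^{d-1}(M_{n''})$ by the choice of $t$. So $\sigma'$ has degree less than $d$.

After finitely many steps, we arrive at a lift $\sigma$ of degree $0$ at some level. Each $\phi_\gamma$ is then constant, and putting $m=\gamma\ast 0$ in \eqref{eq:phi} shows that the constant is $0$. Putting $m=\gamma\gamma'\ast 0$ now gives $\sigma_\gamma\sigma_{\gamma'}=\sigma_{\gamma\gamma'}$. Thus $\gamma\mapsto\sigma_\gamma$ is a homomorphism to $Q$. By (a) and (c), it sends $g\in P$ to $\bar g$. Hence $Q$ is reached.
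\qed

\section{An application of the tower to skew Hadamard difference sets}\label{sec:appli}
We now prove the two theorems stated in the introduction.

\vspace{0.3cm}
\noindent{\it Proof of Theorem~\ref{thm:affine}.}
Let $P$ be a finite $p$-group, and let $M_0$ be the augmentation ideal of $\F_pP$. This ideal is nilpotent, so $\Gamma_0=1+M_0$ is a group containing $P$. The formula $\gamma\ast m=\gamma m+\gamma-1$ defines a regular affine action of $\Gamma_0$ on $M_0$. By Theorem~\ref{thm:tower}, $P$ is a retract of some $\Gamma_n$, which is a regular subgroup of the affine group of $M_n$.
\qed

\vspace{0.3cm}
\noindent{\it Proof of Theorem~\ref{thm:main}.}
Clearly (1) implies (2). Suppose that $P$ is a quotient of a group $G$ containing a skew Hadamard difference set. Since $P$ is nilpotent, every prime divisor of $|P|$ divides $|P/P'|$, and hence divides $|G/G'|$. Then (3) follows from Lemma~\ref{lem:nec}.

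Assume (3). By Proposition~\ref{prop:embed}, $P$ is a subgroup of a group $\Gamma_0$ with a skew regular affine action on some $M_0$. Form the tower of Section~\ref{subsec:constr}. We claim that the action of $\Gamma_n$ on $M_n$ is skew for every $n$. Suppose that this holds for $n$. Since $|X_n|$ is a power of $p$, Corollary~\ref{cor:induce} gives a skew Hadamard difference set in $M_{n+1}=M_n^{X_n}$ which is invariant under the linear action of $\Gamma_n$. The linear parts of $\Gamma_{n+1}$ are given by this action, so the claim holds for $n+1$.

By Lemma~\ref{lem:transfer}, every $\Gamma_n$ contains a skew Hadamard difference set. By Theorem~\ref{thm:tower}, $P$ is a retract of the $p$-group $\Gamma_n$ for large $n$. This proves (1).
\qed

\begin{corollary}\label{cor:conseq}
Let $p\equiv 3\pmod 4$ be a prime.
\begin{itemize}
\item[(1)] For every finite abelian $p$-group $A$, there is a $p$-group $G$ containing a skew Hadamard difference set such that $A$ is a direct factor of $G/G'$.
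\item[(2)] No nontrivial group law holds in all $p$-groups containing a skew Hadamard difference set. In particular, their exponent, nilpotency class and derived length are unbounded.
\end{itemize}
\end{corollary}
\proof
If $A$ is a retract of $G$, it is also a retract of the abelian group $G/G'$, and hence a direct factor. This gives (1). A nontrivial law fails in some finite $p$-group $P$, because free groups are residually finite $p$-groups. It then fails in every group containing $P$. This gives (2).
\qed

\begin{remark}
Join $x$ to $y$ by an arc when $x^{-1}y$ lies in a skew Hadamard difference set. The result is a doubly regular tournament. By \eqref{eq:transfer}, the tournament obtained in Theorem~\ref{thm:main} is also defined by a skew Hadamard difference set in an elementary abelian group. So a single tournament has both an elementary abelian regular group of automorphisms and a regular group $K\rtimes P$.
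\end{remark}

\section{Concluding remarks}\label{sec:conc}
We close with two comments on the limits of the construction.

First, the groups obtained from Theorem~\ref{thm:tower} are extremely large, since each level of the tower has dimension exponential in that of the previous level. Example~\ref{exam:39} shows that much smaller groups can suffice in special cases. It would be interesting to know how small $K$ can be for a given $P$.

Second, Theorem~\ref{thm:main} gives a semidirect product, and we do not know whether the product can be made direct. We do not even know a skew Hadamard difference set in a group whose center is not elementary abelian. To see the difficulty in the abelian case, suppose that an abelian group $\Gamma$ of exponent greater than $p$ has a skew regular affine action on $M$. By \cite{CDS}, the formula $\beta(\gamma)\cdot m=(\gamma-1)m$ makes $M$ a commutative nilpotent ring. Its multiplication is nonzero, because $\Gamma$ is not elementary abelian. Let $k\ge 2$ be maximal such that the ideal $M^k$ of this ring is nonzero, and choose $\gamma$ with $\beta(\gamma)\in M^{k-1}$ and $\beta(\gamma)\cdot M\ne 0$. The linear part of $\gamma$ is then a multiplier satisfying
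\[
\gamma\ne 1,\qquad(\gamma-1)^2=0.
\]
We know no skew Hadamard difference set with such a multiplier. Finding one would be a necessary first step toward an abelian counterexample by the method of this paper.

\end{document}
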